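\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\z{\zeta}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\Om{\Omega}
\newcommand\R{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\Z{\mathcal Z}
\renewcommand\L{\mathfrak L}
\newcommand\Pf{\operatorname{Pf}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The zw-measures with two Macdonald parameters: distribution, correlation functions and tail process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
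\maketitle
\tableofcontents

\begin{abstract}
The $q$-zw-measures of Gorin and Olshanski are determinantal point processes on a double $q$-lattice, with a kernel built from the series ${}_2\phi_1$. Olshanski proved that they survive the introduction of the second Macdonald parameter $t$, but the deformed measures had not been computed.

We find their finite-dimensional distributions for all $q,t\in(0,1)$ in terms of Macdonald's series ${}_2\Phi_1$, and prove that they have no atoms. For $t=q^\tau$ with integer $\tau$, the $n$th correlation function is an explicit product times one ${}_2\Phi_1$ in $2\tau n$ variables, and for $\tau=2$ it is a Pfaffian. For integer $\tau$ we also construct the tail process at the origin and show that its period is exactly $\tau$ lattice steps. For $t=q$ we prove two conjectures: the formula of Gorin and Olshanski holds for all admissible parameters, and their kernel is a projection.
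\end{abstract}

\section{Introduction}

\subsection{Origin of the problem}

Harmonic analysis on $U(\infty)$ leads to the zw-measures, which Borodin and Olshanski \cite{BO} described as determinantal processes. Gorin and Olshanski \cite{GO} found a $q$-analog of this theory. Their boundary $q$-zw-measures live on configurations in the double lattice $\L=\z_-q^\ZZ\sqcup\z_+q^\ZZ$, where $\z_-<0<\z_+$, and depend on parameters $\al,\be,\ga,\de$ with $\al\be<q\ga\de$. The paper \cite{GO} has three main results: a description of the boundary of the extended Gelfand--Tsetlin graph, the construction of the measures, and a formula for their correlation functions. The last one, \cite[Theorem 5.2]{GO}, requires $\al\be<q^2\ga\de$, and \cite[Remark 5.3]{GO} conjectures that this restriction can be dropped.

Cuenca, Gorin and Olshanski \cite{CGO} kept the restriction. They proved that the measures have no atoms and that near $0$ they approach a stationary \emph{tail process}. They also conjectured that the kernel of \cite{GO} is a projection.

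Olshanski \cite{Ols1,Ols2} extended the first two results of \cite{GO} to arbitrary Macdonald parameters $(q,t)$. With $t=q^\tau$, the $N$-particle measures become discrete beta ensembles with Dyson index $2\tau$, and they converge as $N\to\infty$. For the degenerate series, where the particles stay in a fixed interval, he also found orthogonal bases and Markov dynamics \cite{Ols2,Ols3}. The third result of \cite{GO} had no counterpart for $t\ne q$. Questions 4--6 in \cite[Section 1.4]{Ols2} ask for the Pfaffian kernel at $t=q^2$, for the absence of atoms at general $(q,t)$, and for a tail process at integer $\tau$.

\subsection{Main results}

We obtain the following, in each case for all admissible parameters.

\medskip
1. \textit{The distribution, for all $q,t\in(0,1)$.} We compute the probability that the part of the random configuration outside $[-r,r]$ equals a given set (Theorem \ref{thm-law}). These probabilities determine the measure. The answer involves the series ${}_2\Phi_1$ of Macdonald \cite{Mac2} and Kaneko \cite{Kan}, with $q$ and $t$ interchanged. It rests on a closed formula for averages of products of characteristic polynomials of the \emph{infinite} configuration (Theorem \ref{thm-av}). A finite-dimensional precedent is the formula of Dumitriu and Koev \cite{DK} for extreme eigenvalues of Jacobi ensembles.

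\medskip
2. \textit{The correlation functions, for integer $\tau$.} Each of them is given by a single ${}_2\Phi_1$ in finitely many variables (Theorem \ref{thm-cor}). For $\tau=1$ this yields the conjecture of \cite{GO}, and for $\tau=2$ a Pfaffian kernel (Theorems \ref{thm-det} and \ref{thm-pf}). The reduction to characteristic polynomials follows Forrester's treatment of even Dyson index \cite[Chapter 13]{For}.

\medskip
3. \textit{The behavior near the origin.} For all $q,t$ the $n$th largest particle is of order $t^n$, and the measure has no atoms (Theorem \ref{thm-tight}). For integer $\tau$ the tail process exists (Theorem \ref{thm-tail}). If $\tau\ge2$, it is not stationary, in contrast with \cite{CGO}: it is invariant under dilation by $t$ and singular to its dilation by $q$. Similar symmetry breaking is known for one-dimensional Coulomb systems and for Laughlin's state on a cylinder \cite{AGL,JLS}. For $t=q$ we deduce the projection conjecture of \cite{CGO} (Theorem \ref{thm-proj}).

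\medskip
For noninteger $\tau$ our formula gives the correlation functions only as infinite sums, and we do not construct a tail process.

\subsection{Organization of the paper}

Section \ref{s2} treats the $N$-particle measures. We derive a difference equation for averages of characteristic polynomials and an exact rule for removing particles. Section \ref{s3} solves the equation at $N=\infty$ and computes the limit measure. Section \ref{s4} is about correlation functions, and Section \ref{s5} about the behavior near the origin.

\section{The $N$-particle measures}\label{s2}

\subsection{Definition of the measures}

Fix $q,t\in(0,1)$ and put $\tau=\log_qt$. We write $(x)_\infty=(x;q)_\infty$ and $\theta(x)=(x,q/x)_\infty$; several arguments denote a product. Note that $\theta(qx)=\theta(1/x)=-\theta(x)/x$.

Let $\z=(\z_+,\z_-)$ with $\z_-<0<\z_+$. A \emph{configuration} $X$ is the union of two sequences $(x_i^+)$ and $(x_i^-)$, each possibly empty, finite or infinite, such that
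$$x_1^\pm\in\z_\pm q^\ZZ,\qquad x_{i+1}^\pm\in x_i^\pm\,t\,q^{\ZZ_{\ge0}}.$$
Let $\Om$ be the set of all configurations and $\Om_N$, $0\le N\le\infty$, the subset of those with $N$ particles. Two configurations are close if they agree outside a small neighborhood of $0$. As in \cite{GO}, the \emph{variational series} $(x_1,x_2,\dots)$ lists $X$ by decreasing absolute value, with the positive particle first in case of a tie. The sets $\{|x_1|\le R\}$ are compact and open. Among any three particles two have the same sign, so
\begin{equation}\label{decay}
|x_{j+2}|\le t|x_j|.
\end{equation}
For a function $f$ we put $f[X]=\prod_{x\in X}f(x)$. If $f$ is continuous and $f(x)=1+O(x)$ at $0$, then $f[X]$ is continuous on $\Om$.

An enumeration $(y_1,y_2,\dots)$ of $X$ is \emph{compatible} if it lists the particles of each sign by decreasing absolute value. If $k$ of $y_1,\dots,y_i$ are positive and $l$ are negative, we put $\z^{(i)}=(\z_+t^k,\z_-t^l)$. Define
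$$g(u)=(1-u)\frac{(qu/t)_\infty}{(tu)_\infty},\qquad \vartheta(-q^s)=q^{s(s-1)/2}\theta(-q^s),\qquad\vartheta(\z)=\vartheta(\z_-/\z_+).$$
The function $g$ is positive on $[-1,t]$, and $\vartheta(qu)=\vartheta(1/u)=\vartheta(u)>0$ for $u<0$. For $X\in\Om_N$ with a compatible enumeration, set
\begin{equation}\label{V}
V(X)=\prod_{i=1}^N\frac{|y_i|^{2\tau(N-i)}}{\vartheta(\z^{(i-1)})}\prod_{i<j}g(y_j/y_i)>0.
\end{equation}
This does not depend on the enumeration. Indeed, two adjacent particles of opposite signs may be interchanged, because for $u<0$
$$|u|^{-2\tau}\frac{g(u)}{g(1/u)}=|u|^{1-2\tau}\frac{\theta(t/u)}{\theta(tu)}=\frac{\vartheta(u/t)}{\vartheta(ut)}.$$

Let $\L_t$ be the closure of $\z_+q^\ZZ t^\ZZ\cup\z_-q^\ZZ t^\ZZ$ in $\R\setminus\{0\}$. For integer $\tau$ it equals $\L$.

\begin{definition}
A pair $(\ga,\de)$ is \emph{admissible} if $\de=\bar\ga\notin\R$, or if $\ga^{-1}$ and $\de^{-1}$ lie in the same connected component of $\R\setminus(\L_t\cup\{0\})$. A pair $(\al,\be)$ is \emph{degenerate} if $\al^{-1}\in\z_+q^\ZZ$ and $\be^{-1}\in\z_-q^\ZZ$. A quadruple $(\al,\be,\ga,\de)$ is \emph{admissible} if $(\ga,\de)$ is admissible and either $(\al,\be)$ is degenerate, or $(\al,\be)$ is admissible and $\al\be<q\ga\de$.
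\end{definition}

The pair $(\ga,\de)$ is admissible throughout. Put $\ga_N=\ga t^{1-N}$ and $\de_N=\de t^{1-N}$. For complex $\al,\be$ let
$$w(x)=(\al x,\be x)_\infty,\quad W(x)=\frac{|x|\,w(x)}{(\ga_Nx,\de_Nx)_\infty},\quad \mu_N(X)=V(X)W[X],\quad Z_N(\al,\be)=\sum_{X\in\Om_N}\mu_N(X).$$
For an admissible quadruple, $M_N=\mu_N/Z_N$ is a probability measure. In the degenerate case $w[X]$ is positive if $X\subset[q/\be,q/\al]$ and zero otherwise. We write $P_N$ for the analogous measure with $\al=\be=0$. For $t=q$ the $M_N$ are the measures of \cite{GO}. In general they are those of \cite{Ols2}; see Remark \ref{rem-id}.

For an integer $m\ge0$ we use the condition
$$(\mathrm C_m)\qquad |\al\be|<q^{m+1}\ga\de,\quad\text{or $(\al,\be)$ is degenerate.}$$

\begin{lemma}\label{lem-conv}
Under $(\mathrm C_m)$ we have $|\mu_N(X)|\le C\prod_{x\in X}|x|(1+|x|)^\kappa$ for some $\kappa<-m-1$. In particular, $\sum_X|\mu_N(X)|\prod_{x\in X}(1+|x|)^m<\infty$. The bound is locally uniform in the region $|\al\be|<q^{m+1}\ga\de$.
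\end{lemma}

\begin{proof}
The variational series in \eqref{V} gives $V(X)\le C\prod(1+|x|)^{2\tau(N-1)}$. This settles the degenerate case. Otherwise choose $A_1>|\al|$ and $A_2>|\be|$ with $q^{-\kappa}:=A_1A_2/(\ga\de)<q^{m+1}$. The positive function
$$h(x)=|x|^{2\tau(N-1)}\frac{(-A_1|x|,-A_2|x|)_\infty}{(\ga_Nx,\de_Nx)_\infty}$$
on $\L_t$ satisfies $h(x/q)/h(x)=q^{-\kappa}(1+O(1/|x|))$ at infinity. Hence $h(x)=O(|x|^\kappa)$.
\end{proof}

\subsection{A difference equation}

Put $\Pi=\prod_{i=1}^N\prod_{k=1}^m(1-u_kx_i)$ and $\widehat\Phi_N(u)=\sum_X\mu_N(X)\Pi$. Let $T_k$ be the shift $u_k\mapsto tu_k$, and let
$$A_k=\prod_{l\ne k}\frac{qu_k-u_l}{u_k-u_l},\quad B_k=\prod_{l\ne k}\frac{u_k-qu_l}{u_k-u_l},\quad [m]=\frac{1-q^m}{1-q},\quad p_1=u_1+\dots+u_m.$$

\begin{proposition}\label{prop-eq}
Under $(\mathrm C_m)$,
\begin{multline}\label{eqN}
\sum_{k=1}^m\Big(q^{1-m}\big(u_k-\tfrac\al q\big)\big(u_k-\tfrac\be q\big)A_kT_k+t(\ga-t^{N-1}u_k)(\de-t^{N-1}u_k)B_kT_k^{-1}\Big)\widehat\Phi_N\\
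=\Big([m]\big(\al\be q^{-1-m}+t\ga\de\big)-(\ga+\de)p_1+t^N\Xi(u)\Big)\widehat\Phi_N,
\end{multline}
where $\Xi$ is a polynomial independent of $N$. For $m=1$ it is $(1+t^{-1})u^2-(\al+\be)u/q$.
\end{proposition}

The proof uses Stokman's operator \cite{St}. Let $S_i$ be the shift $x_i\mapsto qx_i$, and put $\sigma_+(x)=t^{N-1}(1-\ga_Nx)(1-\de_Nx)$ and $\sigma_-(x)=q(1-\al x/q)(1-\be x/q)$. The operator is $D=\sum_iD_i$, where $D_i=r_i^+(S_i-1)+r_i^-(S_i^{-1}-1)$ and
$$r_i^+=\frac{\sigma_+(x_i)}{x_i^2}\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j},\qquad r_i^-=\frac{\sigma_-(x_i)}{x_i^2}\prod_{j\ne i}\frac{x_i-tx_j}{x_i-x_j}.$$

\begin{lemma}\label{lem-D}
Under $(\mathrm C_m)$ we have $\sum_X\mu_N(X)\,D\Pi(X)=0$.
\end{lemma}

\begin{proof}
Replacing a particle $x$ by $qx$ multiplies its interaction with a particle $y$ in \eqref{V} by
$$\frac{t(qx-y)(tx-y)}{(x-y)(qx-ty)},$$
whichever of the two is listed first. Combining this with the formula for $W$ we get
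\begin{equation}\label{balance}
\mu_N(X)\,r_i^+(X)=\mu_N(S_iX)\,r_i^-(S_iX)
\end{equation}
when $X$ and $S_iX$ lie in $\Om_N$. If $S_i^{\pm1}X\notin\Om_N$, then $r_i^\pm(X)=0$.

On $\Om_N$ we have $|x_i-x_j|\ge(1-t)\max(|x_i|,|x_j|)$. So the products in $r_i^+$ and $r_i^-$ are bounded, and they differ from $1$ and $t^{N-1}$, respectively, by $O(\sum_{j\ne i}|x_i|/\max(|x_i|,|x_j|))$. The terms of order $1/x_i$ in $D_i\Pi$ cancel, since $(q-1)+q(q^{-1}-1)=0$. Therefore
$$|D_i\Pi|\le C\Big(1+\sum_{j\ne i}\frac1{\max(|x_i|,|x_j|)}\Big)\prod_j(1+|x_j|)^m.$$
By Lemma \ref{lem-conv}, the sum of $\mu_N(X)D_i\Pi$ over $X$ and $i$ converges absolutely.

Restrict this sum to $|x_i|>\eps$. By \eqref{balance} everything cancels except the terms $\mu_Nr_i^+(S_i-1)\Pi$ with $\eps<|x_i|\le\eps/q$. Each such term is at most $C\prod_{j\ne i}|x_j|(1+|x_j|)^{\kappa+m}$. Those in which another particle lies in $[-\eps/q,\eps/q]$ thus contribute $O(\eps)$.

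In the remaining terms $X=X'\cup\{x\}$, where $x$ is the smallest particle. For fixed $X'$ and small $\eps$ there is exactly one choice of $x$ of each sign. By \eqref{V}, the limit of $\mu_N(X)/|x|$ as $\eps\to0$ does not depend on that sign. Neither does the limit of $x\,r_i^+(S_i-1)\Pi$. So the two terms have opposite limits, and dominated convergence finishes the proof.
\end{proof}

\begin{remark}\label{rem-id}
In the degenerate case the lemma holds for all $m$. So $M_N$ annihilates $Df$ for every symmetric polynomial $f$, which characterizes the orthogonality measure of Stokman's big $q$-Jacobi polynomials. This identifies \eqref{V}, up to a constant, with the weight used in \cite{Ols2}. Our proofs use only \eqref{V}.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop-eq}]
We derive a kernel identity of the kind introduced by Mimachi \cite{Mim}. Let $H_\pm(z)=\prod_k(1-q^{\pm1}u_kz)/(1-u_kz)$ and
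$$F(z)=\frac{\sigma_-(z)}{z^3}(H_-(z)-1)\prod_j\frac{z-tx_j}{z-x_j}-\frac{\sigma_+(z)}{z^3}(H_+(z)-1)\prod_j\frac{tz-x_j}{z-x_j}.$$
The residues of $F$ at the points $x_i$ add up to $(1-t)D\Pi/\Pi$. The residue at $1/u_k$ is $(1-q)/\Pi$ times the result of applying the $k$th operator in \eqref{eqN} to $\Pi$. The coefficient of $z^{-1}$ at infinity is $(1-q^m)(\al\be q^{-1-m}+t\ga\de)$.

Write $H_\pm=1+h_1^\pm z+h_2^\pm z^2+\cdots$, so that $h_1^+=-qh_1^-=(1-q)p_1$. In the residue at $0$ the terms containing $\sum1/x_j$ cancel. What is left is
$$(1-q)\big((\ga+\de)p_1-t^N\Xi\big),\qquad\text{where}\quad(1-q)\Xi=t^{-1}h_2^+-qh_2^-+(\al+\be)h_1^-.$$
Now apply the residue theorem, multiply by $\mu_N(X)\Pi$, sum over $X$, and use Lemma \ref{lem-D}.
\end{proof}

\subsection{Normalization and removal of particles}

The sum $Z_N$ is a bilateral $q$-Selberg integral of the type evaluated by Ito and Forrester \cite{IF}. We derive the two facts about it that we need. For $N\le\infty$ put
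$$\Z_N(\al,\be)=\prod_{j=0}^{N-1}\frac{(\al t^j/\ga,\ \al t^j/\de,\ \be t^j/\ga,\ \be t^j/\de)_\infty}{(\al\be t^j/(q\ga\de))_\infty},\qquad\Z=\Z_\infty.$$

\begin{proposition}\label{prop-Z}
Under $(\mathrm C_0)$ we have $Z_N(\al,\be)=\Z_N(\al,\be)Z_N(0,0)$.
\end{proposition}

\begin{proof}
Assume first $(\mathrm C_1)$ and $\al\ne0$. Put $p=\al/q$, $p'=\be/q$ and $Q(z)=z^N\widehat\Phi_N(1/z)$. The coefficient of $z^N$ in $Q$ is $Z_N(\al,\be)$, and $p^NQ(1/p)=Z_N(\al/q,\be)$. For $m=1$, equation \eqref{eqN} reads $LQ=\ell_NQ$, where
\begin{gather*}
z^2LQ=(1-pz)(1-p'z)\big(Q(z/t)-Q(z)\big)+t^{-1}(1-\ga_Nz)(1-\de_Nz)\big(Q(tz)-Q(z)\big),\\
\ell_k=(1-t^{-k})(\ga_N\de_Nt^{k-1}-pp').
\end{gather*}
The polynomials $\phi_k=\prod_{j=0}^{k-1}(1-pzt^{-j})$ satisfy
$$L\phi_k=\ell_k\phi_k+(t^{-k}-1)t^{1-k}(p-\ga_Nt^{k-1})(p-\de_Nt^{k-1})\phi_{k-1}.$$
Also $\ell_N-\ell_{k-1}=(1-t^{N-k+1})(pp't^{-N}-\ga_N\de_Nt^{k-2})\ne0$ for $1\le k\le N$. So the coefficients of $Q$ in the basis $\phi_k$ obey a two-term recursion. Comparing the first coefficient with the last gives
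$$Z_N(\al/q,\be)=Z_N(\al,\be)\prod_{j=0}^{N-1}\frac{(1-pt^j/\ga)(1-pt^j/\de)}{1-pp't^j/(\ga\de)}.$$
Under $(\mathrm C_0)$ we apply this to $(q^k\al,\be)$, $k=1,2,\dots$, and let $k\to\infty$. Then we treat $\be$ in the same way.
\end{proof}

Let $Y=(y_1,\dots,y_n)$ be the beginning of a compatible enumeration. A superscript $(n)$ on any object will mean that $(\ga,\de,\z)$ is replaced by $(\ga t^{-n},\de t^{-n},\z^{(n)})$. Note that the $(N-n)$-particle measure with these parameters has the same function $W$. Let $\eta_i$ be the component of $\z^{(i-1)}$ whose sign is opposite to that of $y_i$. Put $G_Y(x)=\prod_{i=1}^ng(x/y_i)$ and
\begin{equation}\label{omega}
\omega(Y)=\prod_{i=1}^n\frac{\theta(\ga t^{1-i}\eta_i,\ \de t^{1-i}\eta_i)}{(q,t)_\infty\ \theta(\eta_i/y_i,\ \ga\de t^{2-2i}\eta_iy_i)}\ \prod_{i<j}g(y_j/y_i).
\end{equation}
This expression is invariant under $\eta_i\mapsto q\eta_i$.

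\begin{proposition}\label{prop-peel}
Suppose a compatible enumeration of $X\in\Om_N$ begins with $Y$, and let $X'=X\setminus Y$. Then
\begin{equation}\label{peelN}
P_N(X)=\eps_N(Y)\,\omega(Y)\,G_Y[X']\,P^{(n)}_{N-n}(X'),
\end{equation}
where $\eps_N(Y)$ does not depend on $X'$ and tends to $1$ as $N\to\infty$.
\end{proposition}

\begin{proof}
By induction and the reflection $x\mapsto-x$, we may assume $n=1$ and $y=y_1>0$. Put $\eta=\z_-$. By \eqref{V},
\begin{equation}\label{split}
\mu_N(X)=\vartheta(\z)^{-1}y^{2\tau(N-1)}W(y)\,G_Y[X']\,\mu^{(1)}_{N-1}(X').
\end{equation}
It remains to find $Z_N(0,0)/Z^{(1)}_{N-1}(0,0)$. We do this by sending one particle to infinity.

Take $\al=1/\eta$ and $\be=\la q\ga\de\eta$, and let $\la\uparrow1$. The factor $(\al x)_\infty$ keeps the negative particles bounded. So the divergence of $Z_N(\al,\be)$ comes from the configurations with $x_1=yq^{-k}$, $k\to+\infty$. By \eqref{split} and dominated convergence, their total weight for a given $k$ is
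$$\la^k\Big(\frac{y^{1+2\tau(N-1)}\theta(\al y,\be y)}{\vartheta(\z)\,\theta(\ga_Ny,\de_Ny)}\,Z^{(1)}_{N-1}(\al,\be)+o(1)\Big),$$
uniformly in $\la$ near $1$. Hence $(1-\la)Z_N(\al,\be)$ tends to the first term in the bracket, taken at $\la=1$.

Now insert Proposition \ref{prop-Z} on both sides. The numerator factors with $j\ge1$ are nonzero and cancel. The one with $j=0$ becomes $\theta(\al/\ga,\al/\de)$. The denominators leave $(q,t)_\infty/(t^N)_\infty$. After using $\theta(qx)=\theta(1/x)=-\theta(x)/x$ we obtain
$$\frac{Z_N(0,0)}{Z_{N-1}^{(1)}(0,0)}=\frac{(q,t)_\infty}{(t^N)_\infty}\cdot\frac{y^{1+2\tau(N-1)}\,\theta(\eta/y,\ \ga\de\eta y)}{\vartheta(\z)\,\theta(\ga\eta,\de\eta,\ga_Ny,\de_Ny)}.$$
With \eqref{split} this gives \eqref{peelN}, where $\eps_N(y)=(t^N,\ q/(\ga_Ny),\ q/(\de_Ny))_\infty$.
\end{proof}

\section{The boundary measures}\label{s3}

\subsection{Macdonald's series}

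Let $P_\la$ be the Macdonald symmetric function $P_\la(\,\cdot\,;t,q)$ of \cite[Chapter VI]{Mac}, with the parameters in this order. For a box $s=(i,j)\in\la$ put $\chi(s)=t^{j-1}q^{1-i}$. Define
$$(a)_\la=\prod_{s\in\la}(1-a\chi(s)),\qquad k_\la=\prod_{(i,j)\in\la}\frac{q^{i-1}}{1-t^{\la_i-j+1}q^{\la'_j-i}}.$$
The Cauchy identity gives $\sum_\la k_\la P_\la(v)=\prod_k(v_k;t)_\infty^{-1}$. The series of \cite{Mac2,Kan} is
$${}_2\Phi_1(a,b;c;v)=\sum_\la\frac{(a)_\la(b)_\la}{(c)_\la}\,k_\la P_\la(v).$$
In one variable it is ${}_2\phi_1$ with base $t$.

We also need it for general specializations. Given a power series $f(x)=1+f_1x+\cdots$, let $P_\la\{f\}$ be the value of $P_\la$ when the elementary symmetric functions are specialized by $e_k\mapsto(-1)^kf_k$. Thus $P_\la\{f\}=P_\la(v)$ if $f(x)=\prod(1-v_kx)$. Define a power series in $z$ by
\begin{equation}\label{F}
\mathbf F(a,b;c\mid f;z)=\prod_{j\ge0}f(zt^j)\cdot\sum_\la\frac{(a)_\la(b)_\la}{(c)_\la}\,k_\la P_\la\{f\}\,z^{|\la|}.
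\end{equation}

\subsection{Formulation of results}

From now on $(\al,\be,\ga,\de)$ is admissible. The convergence statement in the next theorem is due to Olshanski \cite{Ols2}. Our argument reproves it without the Gelfand--Tsetlin graph.

\begin{theorem}\label{thm-av}
The measures $M_N$ converge weakly on $\Om$ to a probability measure $M$ concentrated on $\Om_\infty$. Under $(\mathrm C_m)$, the average
$$\Phi(u_1,\dots,u_m)=\E_M\prod_{x\in X}\prod_{k=1}^m(1-u_kx)$$
is an entire function. It is the limit of the corresponding averages $\Phi_N$ over $M_N$, and near $u=0$
\begin{equation}\label{Phi}
\Phi(u)=\prod_{k=1}^m\Big(\frac{qu_k}\be;t\Big)_\infty\ {}_2\Phi_1\Big(\frac\be{q\ga},\frac\be{q\de};\frac{\al\be}{q^2\ga\de};\frac{qu_1}\be,\dots,\frac{qu_m}\be\Big).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm-law}
Let $r>0$, and let $Y\in\Om_n$, $0\le n<\infty$, be disjoint from $[-r,r]$. Let $\xi_\pm$ be the point of $\z_\pm^{(n)}q^\ZZ$ with $qr<|\xi_\pm|\le r$, and put
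$$f(x)=\frac{(\al x,\be x)_\infty}{(qx/\xi_+,\ qx/\xi_-)_\infty}\prod_{y\in Y}g(x/y).$$
Then
$$M\big(X\setminus[-r,r]=Y\big)=\omega(Y)\,w[Y]\,\frac{\Z^{(n)}(q/\xi_+,q/\xi_-)}{\Z(\al,\be)}\ \mathbf F\Big(\frac{t^n}{\ga\xi_-},\frac{t^n}{\de\xi_-};\frac{t^{2n}}{\ga\de\xi_+\xi_-}\,\Big|\,f;\xi_-\Big).$$
The power series $\mathbf F$ converges absolutely at $z=\xi_-$.
\end{theorem}

These events form a base of the topology of $\Om$. Every correlation function is a sum of their probabilities.

\subsection{Two lemmas}

\begin{lemma}\label{lem-unif}
Let $\al,\be$ be complex numbers with $|\al\be|<q^{m+1}\ga\de$. There is $\eps>0$ such that, for every $R>0$,
$$\sup_N\ \E_{P_N}\,|w[X]|\prod_{x\in X}(1+R|x|)^{m+\eps}<\infty.$$
\end{lemma}

\begin{proof}
Choose $A_1>|\al|$, $A_2>|\be|$, $A>0$ and $\eps>0$ with $A_1A_2<q^{m+\eps}A^2$ and $A^2<q\ga\de$. Let
$$h(x)=\frac{(-A_1|x|,-A_2|x|)_\infty(1+R|x|)^{m+\eps}}{(iAx,-iAx)_\infty}.$$
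As in Lemma \ref{lem-conv}, $h(x)\to0$ at infinity. On bounded sets $h(x)\le1+C|x|$. By \eqref{decay}, $h[X]$ is bounded on $\Om$. So Proposition \ref{prop-Z} bounds the average by a constant times $\Z_N(iA,-iA)$, which converges as $N\to\infty$.
\end{proof}

The next lemma is a variant of known characterizations of ${}_2\Phi_1$ by difference equations \cite{Kan,Chen}. It uses the same commutator technique as \cite{Chen}.

\begin{lemma}\label{lem-solve}
Under $(\mathrm C_m)$, the series \eqref{Phi} is the only symmetric power series with constant term $1$ that satisfies the $N\to\infty$ limit of \eqref{eqN}.
\end{lemma}

\begin{proof}
Put $v_k=qu_k/\be$, $a=\be/(q\ga)$, $b=\be/(q\de)$, $c=\al\be/(q^2\ga\de)$, and write $\Phi=\Psi\prod_k(v_k;t)_\infty$. In this proof $p_1=\sum v_k$. Define
\begin{align*}
\mathcal D^+&=q^{1-m}\Big(\sum A_kT_k-[m]\Big),&\mathcal R^+&=q^{1-m}\sum v_kA_kT_k,\\
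\mathcal D^-&=\sum B_kT_k^{-1}-[m],&\mathcal R^-&=\sum v_kB_kT_k^{-1}.
\end{align*}
After division by $\ga\de\prod(v_k;t)_\infty$ the limit equation becomes
\begin{equation}\label{eqPsi}
(c\mathcal D^++t\mathcal D^-)\Psi=\big(ab\mathcal R^++\mathcal R^--(a+b)p_1\big)\Psi.
\end{equation}

By \cite[VI.4]{Mac}, $\mathcal D^\pm P_\la=(t^{\pm1}-1)\sum_{s\in\la}\chi(s)^{\pm1}P_\la$. Moreover, $[\mathcal D^\pm,p_1]=(t^{\pm1}-1)\mathcal R^\pm$. Write the Pieri rule as $p_1P_\mu=\sum\pi_{\la/\mu}P_\la$, and let $\chi$ stand for $\chi(\la/\mu)$. Then $\mathcal R^\pm P_\mu=\sum\pi_{\la/\mu}\chi^{\pm1}P_\la$. For $\Psi=\sum\psi_\la P_\la$, equation \eqref{eqPsi} therefore says
\begin{equation}\label{rec}
(1-t)\,\psi_\la\sum_{s\in\la}\big(\chi(s)^{-1}-c\chi(s)\big)=\sum_{\mu\nearrow\la}\psi_\mu\,\pi_{\la/\mu}\,\chi^{-1}(1-a\chi)(1-b\chi).
\end{equation}
If the $j$th column of $\la$ has length $l\le m$, it contributes $[l](t^{1-j}-ct^{j-1}q^{1-l})$ to the sum on the left. This is positive, because $cq^{1-m}<1$. So the solution is unique. For the same reason $(c)_\la\ne0$.

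The function $E=\prod(v_k;t)_\infty^{-1}$ satisfies $T_kE=(1-v_k)E$. We also have $\sum A_k=\sum B_k=[m]$ and $\mathcal R^+1=p_1$. It follows that $\mathcal D^+E=-p_1E$ and $t\mathcal D^-E=\mathcal R^-E$. Thus $\psi_\la=k_\la$ solves \eqref{rec} with $(a,b)$ replaced by $(c,0)$. Multiplying that relation by $(a)_\la(b)_\la/(c)_\la$ shows that $k_\la(a)_\la(b)_\la/(c)_\la$ solves \eqref{rec}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm-av} and \ref{thm-law}}

\emph{Step} 1. We have $M_N=w[X]P_N/\Z_N(\al,\be)$. Since all $\Z_N(\al,\be)$ are positive, so is the convergent product $\Z(\al,\be)$. Assume $(\mathrm C_m)$. The polynomials $\Phi_N$ are then bounded on compact sets, uniformly in $N$. This follows from Lemma \ref{lem-unif}, or from \eqref{decay} in the degenerate case. By Montel's theorem, \eqref{eqN} and Lemma \ref{lem-solve}, they converge locally uniformly to an entire function with the expansion \eqref{Phi}.

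\smallskip
\emph{Step} 2. Let $(\al,\be)$ be degenerate. Then all $M_N$ live on one compact set, and Step 1 applies for every $m$. So the averages of all symmetric functions of $X$ converge. These functions separate configurations, and the Stone--Weierstrass theorem gives a weak limit $M$.

Let $f$ be holomorphic in a disc about $0$ that contains $[q/\be,q/\al]$, with $f(0)=1$. The function $s\mapsto\E_M\prod_xf(sx)$ is holomorphic in a neighborhood of $|s|\le1$. Its Taylor coefficients are polynomials in those of $f$. When $f$ is a polynomial, \eqref{Phi} gives
\begin{equation}\label{Ef}
\E_M\prod_{x\in X}f(sx)=\mathbf F\Big(\frac\be{q\ga},\frac\be{q\de};\frac{\al\be}{q^2\ga\de}\,\Big|\,f;\frac{sq}\be\Big).
\end{equation}
Hence \eqref{Ef} holds for all such $f$, and the series converges absolutely at $s=1$.

\smallskip
\emph{Step} 3. Take $\xi_\pm\in\z_\pm q^\ZZ$. Let $w'$ and $M'_N$ correspond to the degenerate pair $(q/\xi_+,q/\xi_-)$. On the compact open set $\{X\subset[\xi_-,\xi_+]\}$ we have
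\begin{equation}\label{restr}
P_N=\Z_N(q/\xi_+,q/\xi_-)\,w'[X]^{-1}M'_N,
\end{equation}
and the right-hand side converges weakly by Step 2. Lemma \ref{lem-unif} shows that the $P_N$ are tight. So they converge weakly to a probability measure $P$, and \eqref{restr} holds for $N=\infty$. The same lemma supplies the uniform integrability needed to conclude that $\Phi_N\to\E_M\Pi$ under $(\mathrm C_m)$ and that
\begin{equation}\label{ac}
M_N\to M=\Z(\al,\be)^{-1}w[X]\,P.
\end{equation}

\emph{Step} 4. Let $Y=(y_1,\dots,y_n)$ be a variational series, $n\ge1$. Let $\mathcal S_Y\subset\Om^{(n)}$ be the set of $X'$ such that $Y\cup X'$ is a configuration whose variational series begins with $Y$. This set is compact and open, and it contains $\{|x'_1|<t|y_n|\}$. Letting $N\to\infty$ in \eqref{peelN}, we get
\begin{equation}\label{peel}
P(Y\cup dX')=\omega(Y)\,G_Y[X']\,P^{(n)}(dX')\qquad\text{on }\mathcal S_Y.
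\end{equation}

Now let $r$ and $Y$ be as in Theorem \ref{thm-law}. If $X'\subset[-r,r]$ is not in $\mathcal S_Y$, then $x/y\in tq^{\ZZ_{<0}}$ for some $x\in X'$ and $y\in Y$, so $G_Y[X']=0$. Thus \eqref{ac} and \eqref{peel} give
$$M(X\setminus[-r,r]=Y)=\frac{\omega(Y)w[Y]}{\Z(\al,\be)}\int_{X'\subset[\xi_-,\xi_+]}w[X']\,G_Y[X']\,P^{(n)}(dX').$$
This is also true for $n=0$. The function $f$ of the theorem is holomorphic in a disc of radius greater than $r$. Applying \eqref{restr} and then \eqref{Ef}, both with the shifted parameters, we obtain Theorem \ref{thm-law}.

\smallskip
\emph{Step} 5. It remains to show that $P(\Om_\infty)=1$. Since $w'[X]\ge0$ and $w'[\varnothing]=1$, we have $P(\{\varnothing\})\le\Z(q/\xi_+,q/\xi_-)$. Let $\log|\xi_\pm|=-L+O(1)$ with $L\to+\infty$. We have
$$\sum_{i,j\ge0}\log(1+e^Lq^it^j)\sim\frac{L^3}{6\log q\log t}.$$
The four double products in the numerator of $\Z$ have arguments of modulus $e^{L+O(1)}$. The one in the denominator has a negative argument of modulus $e^{2L+O(1)}$. Since $4<2^3$, it follows that $\Z\to0$, so $P(\{\varnothing\})=0$. By \eqref{peel}, every finite configuration has mass $0$. \qed

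\section{Correlation functions of the boundary measures}\label{s4}

In this section $\tau$ is a positive integer. The configurations are then the bounded subsets of $\L$ in which particles of equal sign are at least $\tau$ steps apart. We may take $\z^{(i)}=\z$ for all $i$, and
\begin{equation}\label{gint}
g(u)=(1-u)\prod_{|k|<\tau}(1-q^ku).
\end{equation}
For distinct $y_1,\dots,y_n\in\L$ let $\rho_n(y_1,\dots,y_n)=M(y_1,\dots,y_n\in X)$, and put
$$\varkappa(y_1,\dots,y_n)=\omega(Y)\,w[Y]\,\Z^{(n)}(\al,\be)/\Z(\al,\be).$$
Recall that $\Phi^{(n)}$ is the function \eqref{Phi} with $\ga t^{-n},\de t^{-n}$ in place of $\ga,\de$.

\begin{theorem}\label{thm-cor}
For all admissible parameters,
$$\rho_n(y_1,\dots,y_n)=\varkappa(y_1,\dots,y_n)\,\Phi^{(n)}(u),$$
where $u$ consists of the $2\tau n$ numbers $1/y_i$ and $q^k/y_i$, with $|k|<\tau$ and $1\le i\le n$.
\end{theorem}

\begin{proof}
By \eqref{gint}, $x^{2\tau}g(y/x)$ is a symmetric polynomial in $x,y$. It vanishes when $x$ and $y$ are fewer than $\tau$ steps apart. So \eqref{peelN} holds for any $N$ points of $\L$ in any order, both sides being zero if the points do not form a configuration. Multiply it by $w[X]/\Z_N$ and sum over $X'$:
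$$M_N(y_1,\dots,y_n\in X)=\eps_N(Y)\,\omega(Y)\,w[Y]\,\frac{\Z^{(n)}_{N-n}(\al,\be)}{\Z_N(\al,\be)}\,\Phi^{(n)}_{N-n}(u).$$
For the shifted parameters, the inequality in $(\mathrm C_{2\tau n})$ reads $|\al\be|<q^{2\tau n+1}t^{-2n}\ga\de=q\ga\de$. This is exactly the inequality in the definition of admissibility, so Theorem \ref{thm-av} applies. The event on the left is open and closed, and we may let $N\to\infty$.
\end{proof}

For later use we record that, by \eqref{split} and \eqref{peelN},
\begin{equation}\label{kappaN}
\varkappa_N(y):=|y|^{2\tau(N-1)}W(y)\,\frac{Z^{(1)}_{N-1}(\al,\be)}{\vartheta(\z)Z_N(\al,\be)}\longrightarrow\varkappa(y).
\end{equation}

\begin{theorem}\label{thm-det}
Let $t=q$. For all admissible parameters, $M$ is determinantal with kernel
$$K(x,y)=\sqrt{\varkappa(x)\varkappa(y)}\ \Phi^{(1)}(1/x,1/y).$$
Put $\varphi_r(x)=\big(\frac q{\be x}\big)_\infty\,{}_2\phi_1\big(\frac{\be q^{r-1}}\ga,\frac{\be q^{r-1}}\de;\frac{\al\be q^{2r-2}}{\ga\de};\frac q{\be x}\big)$, an entire function of $1/x$. Then
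\begin{equation}\label{CD}
\Phi^{(1)}(1/x,1/y)=\frac{x\varphi_0(x)\varphi_1(y)-y\varphi_0(y)\varphi_1(x)}{x-y},
\end{equation}
where the singularities at $x=y$ and at $\al\be=q^2\ga\de$ are removable.
\end{theorem}

By Heine's transformation \cite[(III.1)]{GR}, the function $\mathcal F_r(x)$ of \cite[(5.1)]{GO} equals $x^{1-r}\varphi_r(x)\sqrt{|x|w(x)/\theta(\ga x,\de x)}$. Also, $\varkappa(x)=|x|w(x)/(\mathfrak h_1\theta(\ga x,\de x))$ with the constant $\mathfrak h_1$ of that paper. So $K$ is the analytic continuation of the kernel of \cite{GO}, as conjectured there.

\begin{proof}
Let $p_j$ be the monic orthogonal polynomials for the weight $W$. We use two classical formulas; see \cite[Chapter 5]{For} and \cite{BS}. First, $p_j(x)$ is the average of $\prod(x-x_i)$ over the $j$-particle ensemble with this weight. Second, $\sum_{j<N}p_j(x)p_j(y)/\|p_j\|^2$ is $\|p_{N-1}\|^{-2}$ times the average of $\prod(x-x_i)(y-x_i)$ over the $(N-1)$-particle ensemble.

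Here $\|p_{N-1}\|^2=\vartheta(\z)Z_N/Z^{(1)}_{N-1}$. After conjugation by $(\operatorname{sgn}x)^{N-1}$, the projection kernel of $M_N$ is therefore
$$\sqrt{\varkappa_N(x)\varkappa_N(y)}\ \Phi^{(1)}_{N-1}(1/x,1/y).$$
It converges to $K$ by \eqref{kappaN} and Theorem \ref{thm-av}.

Under $(\mathrm C_1)$ we have $p_{N-r}(x)=x^{N-r}\Phi^{(r)}_{N-r}(1/x)$ and $\Phi^{(r)}_{N-r}(1/x)\to\varphi_r(x)$ for $r=0,1$. So \eqref{CD} is the limit of the Christoffel--Darboux formula. After multiplication by $(x-y)/(xy)$, the Taylor coefficients of both sides in $1/x,1/y$ are rational in $(\al,\be)$. They agree for all small nonreal $\al=\bar\be$, hence identically. Finally, $\Z^{(1)}\Phi^{(1)}=\E_{P^{(1)}}w[X]\Pi$ is holomorphic in $|\al\be|<q\ga\de$ by Lemma \ref{lem-unif}. So the singularities are removable.
\end{proof}

\begin{theorem}\label{thm-pf}
Let $t=q^2$, and put $(z_1,\dots,z_{2n})=(y_1,qy_1,\dots,y_n,qy_n)$. For all admissible parameters,
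$$\rho_n(y_1,\dots,y_n)=\prod_{i=1}^n\frac{\varkappa(y_i)}{(q-1)y_i}\cdot\Pf\Big[(z_b-z_a)\,\Phi^{(1)}\Big(\frac1{z_a},\frac q{z_a},\frac1{z_b},\frac q{z_b}\Big)\Big]_{a,b=1}^{2n}.$$
\end{theorem}

\begin{proof}
At finite $N$ we follow the standard argument for symplectic ensembles; cf.\ \cite{BS}. Let $\mathbf e_z=(1,z,\dots,z^{2N-1})$ and
$$\widetilde W(x)=\frac{W(x)}{(q-1)x},\qquad\mathcal B=\sum_{x\in\L}\widetilde W(x)\,\mathbf e_x\wedge\mathbf e_{qx}.$$
Identify the top exterior power with the scalars, and put
$$I_n(z_1,\dots,z_{2n})=\mathbf e_{z_1}\wedge\dots\wedge\mathbf e_{z_{2n}}\wedge\frac{\mathcal B^{N-n}}{(N-n)!}.$$
The Vandermonde determinant of $x_1,qx_1,\dots,x_N,qx_N$ equals $q^{N(N-1)}\vartheta(\z)^NV(X)\prod(q-1)x_i$. Hence $I_0=q^{N(N-1)}\vartheta(\z)^NZ_N\ne0$, and the correlation function of $M_N$ is $\widetilde W[Y]\,I_n/I_0$. In the same way,
$$\frac{I_1(z,z')}{I_0}=\frac{Z^{(1)}_{N-1}}{q^{2N-2}\vartheta(\z)Z_N}\,(z'-z)(zz')^{2N-2}\,\Phi^{(1)}_{N-1}\Big(\frac1z,\frac qz,\frac1{z'},\frac q{z'}\Big).$$
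Wick's formula for the nondegenerate form $\mathcal B$ says that $I_n/I_0=\Pf[I_1(z_a,z_b)/I_0]$. Taking the scalar factors out of the Pfaffian gives the stated identity with $\varkappa_N$ and $\Phi^{(1)}_{N-1}$. Now let $N\to\infty$.
\end{proof}

\section{The behavior near the origin}\label{s5}

\subsection{Formulation of results}

For $X\in\Om_\infty$ with variational series $(x_n)$, put $s_n=t^{-n}|x_n|$.

\begin{theorem}\label{thm-tight}
For all $q,t\in(0,1)$, the random variables $\log s_n$, $n\ge1$, are tight under $M$, and $M$ has no atoms.
\end{theorem}

\begin{theorem}\label{thm-tail}
Let $\tau$ be a positive integer, and let $X$ have law $M$.

{\rm(i)} Almost surely, the empirical distribution of $s_1,\dots,s_n$ converges weakly to a nonrandom probability measure $\nu$ on $(0,\infty)$.

{\rm(ii)} There is a point process $M^{\rm tail}$ on $\L$, independent of $(\al,\be)$ and invariant under dilation by $t$, such that $t^{-n}X\to M^{\rm tail}$ in total variation on every interval $[-R,R]$.

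{\rm(iii)} The dilations of $M^{\rm tail}$ by $1,q,\dots,q^{\tau-1}$ are mutually singular. In particular, $q^{-n}X$ has no limit in law if $\tau\ge2$.
\end{theorem}

\begin{theorem}\label{thm-proj}
For $t=q$ and all admissible parameters, $K$ is the kernel of an orthogonal projection in $\ell^2(\L)$.
\end{theorem}

\subsection{Uniform estimates}

Here $\tau$ is arbitrary. We fix $\ga,\de$ and let $\z_\pm$ range over $\L_t$, writing $P_\z$ for $P$. The constants below do not depend on $\z$. Put $UX=t^{-1}(X\setminus\{x_1\})$, so that $s_{n+j}(X)=s_j(U^nX)$.

\begin{lemma}\label{lem-cond}
For every $r>0$ we have $p(r):=\inf_\z P_\z(|x_1|<r)>0$. Under $P_\z$, the conditional law $\Lambda$ of $U^nX$ given $x_1,\dots,x_n$ satisfies
$$C^{-1}\,\mathbf 1_{\{|x_1|<ts_n\}}\,P_{\z^*}\le\Lambda\le C\,p(ts_n)^{-1}P_{\z^*},\qquad\z^*=t^{-n}\z^{(n)}.$$
\end{lemma}

\begin{proof}
Use \eqref{restr} with $qr\le|\xi_\pm|<r$. By \eqref{decay}, $w'[X]\le C$. The function $\Z(q/\xi_+,q/\xi_-)$ is continuous and nonzero on the compact set of such $\xi_\pm\in\L_t$, since $\ga^{-1},\de^{-1}\notin\L_t$. This proves the first claim.

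In a variational series, $x_j/x_i\in[-1,t]$ for $i<j$, and on this interval $|\log g(u)|\le C|u|$. By \eqref{decay}, $\sum_{i\le n<j}|x_j/x_i|\le C$. So $C^{-1}\le G_Y[X']\le C$ on $\mathcal S_Y$. Dilation by $t^{-n}$ takes $P^{(n)}$ to $P_{\z^*}$, and it takes $\mathcal S_Y$ to a set containing $\{|x_1|<ts_n\}$. The second claim now follows from \eqref{peel}.
\end{proof}

\begin{lemma}\label{lem-gauss}
We have $P_\z(x_1=y_1,\dots,x_k=y_k)\le\prod_{i=1}^kC\exp\big(-C^{-1}\log^2(t^{-i}|y_i|)\big)$.
\end{lemma}

\begin{proof}
By \eqref{peel} the probability is at most $C\omega(Y)$, and by \eqref{decay} we have $\prod_{i<j}g(y_j/y_i)\le C^k$. In \eqref{omega} choose $\eta_i$ with $q<t^{1-i}|\eta_i|\le1$. The numerators are then bounded. Both theta functions in the $i$th denominator have negative arguments, and $\theta(-q^s)\ge C^{-1}q^{-s(s-1)/2}$ because $\vartheta$ is positive and periodic. The bound follows.
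\end{proof}

\subsection{Proofs of Theorems \ref{thm-tight}, \ref{thm-tail} and \ref{thm-proj}}

\begin{proof}[Proof of Theorem \ref{thm-tight}]
By \eqref{ac} it suffices to treat $P$.

If $s_{n+1}>R>1/t$, then $s_n>1$. So Lemma \ref{lem-cond} gives $P(s_{n+1}>R)\le Cp(t)^{-1}\sup_\z P_\z(s_1>R)$. This tends to $0$ as $R\to\infty$ by Lemma \ref{lem-gauss}.

For the lower tail, note that $x_i$ ranges over two geometric progressions with ratio $q$ once $x_1,\dots,x_{i-1}$ are fixed. Summing Lemma \ref{lem-gauss}, we find a function $\psi$ with $\psi(r)\to0$ as $r\to0$ such that
$$P_\z(s_1<r_1,\dots,s_k<r_k)\le\psi(r_1)\cdots\psi(r_k).$$
Fix $r_0$ with $\psi(r_0)\le1/2$, and let $\eps<r_0$. On the event $s_n<\eps$, let $n-k$ be the last index before $n$ with $s_{n-k}\ge r_0$; put $k=n$ if there is none. Lemma \ref{lem-cond}, applied at that index, gives
$$P(s_n<\eps)\le Cp(tr_0)^{-1}\sum_{k\ge1}2^{1-k}\psi(\eps).$$
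This proves tightness.

Suppose $X^\circ\in\Om_\infty$ is an atom. By tightness, there is $\eps>0$ with $s_n(X^\circ)\ge\eps$ for all $n$. Given that $X$ and $X^\circ$ share their first $n$ particles, the event $s_{n+1}(X)<\eps$ has probability at least $C^{-1}p(t\eps)$ by Lemma \ref{lem-cond}. Hence $P(\{X^\circ\})\le(1-C^{-1}p(t\eps))^n$ for all $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tail}]
For integer $\tau$ we have $P_{\z^*}=P$, and $U$ maps $\Om_\infty$ to itself. Put $\Delta(\eps)=\sup_nP(s_n<\eps)$, so that $\Delta(\eps)\to0$ as $\eps\to0$.

\emph{Step} 1. By Lemma \ref{lem-cond}, $P(U^{-n}A)\le\Delta(\eps)+Cp(t\eps)^{-1}P(A)$. So the images of $P$ under the maps $U^n$ have uniformly integrable densities with respect to $P$. Their Ces\`aro means have a weak limit point $h\in L^1(P)$. The probability measure $hP$ is $U$-invariant.

\emph{Step} 2. Let $\mathcal A_n$ be the $\sigma$-algebra generated by $U^n$. We claim that $\bigcap_n\mathcal A_n$ is $P$-trivial. Let $A=U^{-n}A_n$ for all $n$, and put $B=\{|x_1|<t\eps\}$. Replacing $A$ by its complement if necessary, we have $P(A_n\cap B)\ge p(t\eps)/2$ for infinitely many $n$. For these $n$, Lemma \ref{lem-cond} gives
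$$P(A\mid x_1,\dots,x_n)\ge p(t\eps)/(2C)\qquad\text{on }\{s_n\ge\eps\}.$$
The left-hand side converges to $\mathbf 1_A$ in probability, so $1-P(A)\le\Delta(\eps)$. Thus $\min(P(A),1-P(A))\le\Delta(\eps)$ for every $\eps$, which proves the claim.

\emph{Step} 3. By Step 2 the measure $hP$ is ergodic. Birkhoff's theorem gives (i) for $hP$, with $\nu$ the law of $s_1$ under $hP$. The event in (i) is $U$-invariant, so it has full measure for $P$, and hence for $M$.

The total variation distance between the law of $U^nX$ and $hP$ is $\|\E_P(dM/dP-h\mid\mathcal A_n)\|_1$. It tends to $0$ by Step 2 and the reverse martingale theorem. The configurations $t^{-n}X$ and $t^{-k}U^{n-k}X$ agree on $[-R,R]$ unless $s_{n-k}\le Rt^k$. By Theorem \ref{thm-tight}, this exception has small probability for large $k$, uniformly in $n$. So the laws of $t^{-n}X\cap[-R,R]$ form a Cauchy sequence, and the limit depends only on $hP$. This proves (ii).

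\emph{Step} 4. We use an invariant of the kind found in \cite{AGL}. For $Z\subset\L$ let $(z_k)$ be the variational series of $Z\cap[-1,1]$. Let $E_j$ be the event that the empirical distribution of the numbers $t^{-k}|z_k|$ converges to the dilation of $\nu$ by an element of $q^jt^\ZZ$. No probability measure on $(0,\infty)$ is invariant under a nontrivial dilation, so $E_0,\dots,E_{\tau-1}$ are disjoint. By (i), $q^jt^{-n}X\in E_j$ almost surely. By (ii), the dilation of $M^{\rm tail}$ by $q^j$ is concentrated on $E_j$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-proj}]
The idea that rigidity forces a kernel to be a projection is due to Ghosh and Krishnapur \cite{GK}. We use the following theorem of Lyons and of Borcea, Br\"and\'en and Liggett \cite{Ly,BBL}. If $0\le K_1\le K_2\le1$ are operators on $\ell^2$ of a countable set, then their determinantal processes can be coupled so that the first is contained in the second.

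The kernel $K$ is a pointwise limit of orthogonal projections, so $0\le K\le1$. Fix $x$ with $K(x,x)>0$. Let $X^x$ have the law of $X\setminus\{x\}$ given $x\in X$. It is determinantal with kernel
$$K^x(y,z)=K(y,z)-\frac{K(y,x)K(x,z)}{K(x,x)},$$
and $0\le K^x\le K$. Couple the two processes so that $X^x\subset X$. Then
$$\E\,|X\setminus X^x|=\sum_y\frac{K(x,y)^2}{K(x,x)}=\frac{K^2(x,x)}{K(x,x)}.$$
By Theorem \ref{thm-tail}(i), the empirical distribution of the $s_k(X)$ tends to $\nu$. That of the $s_k(X^x)$ tends to the dilation of $\nu$ by $t$, because removing a particle shifts the labels by one. So $X\ne X^x$ almost surely, and $K^2(x,x)\ge K(x,x)$. This inequality is trivial when $K(x,x)=0$. The nonnegative operator $K-K^2$ thus has zero diagonal, so it vanishes.
\end{proof}

\end{document}
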